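\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cE}{\mathcal E}
\newcommand{\bD}{\mathbf D}
\newcommand{\HD}{\mathbf{HD}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sR}{\mathsf R}
\newcommand{\Cont}{\mathsf{Cont}}
\newcommand{\Disc}{\mathsf{Disc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capac}{Cap}

\title{\bf A short proof of the isomorphism theorem for\\
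harmonic Dirichlet functions on planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hutchcroft (\emph{Discrete Comput.\ Geom.}, 61:479--506, 2019) showed that a
double circle packing of a transient planar map of bounded geometry in a domain
$D$ identifies the harmonic Dirichlet functions of the map with those of $D$.
We give a short proof. It rests on a single series of compactly supported
functions, which converges by the Ring Lemma and the Poincar\'e inequality for
convex sets. We also reprove his theorem that corresponding functions are
asymptotically equal when $D$ is uniformly transient, using no Harnack
inequality and removing the hypothesis that the functions are bounded.
\end{abstract}

\section{Introduction}

A \textbf{circle packing} of a planar graph represents each vertex $v$ by a
closed disc $P(v)$, in such a way that the discs have disjoint interiors and
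touch exactly when their vertices are adjacent. A packing of a triangulation is
\textbf{in} the domain $D$ if the discs and the triangular gaps between them
have union $D$.

When degrees are bounded, the graph and the domain have closely related
potential theories. One is recurrent if and only if the other is, by work of He
and Schramm \cite{HS} in the simply connected case and of Gurel-Gurevich,
Nachmias, and Souto \cite{GNS} in general. Benjamini and Schramm \cite{BS}
obtained from circle packings non-constant harmonic functions of finite energy,
or \textbf{harmonic Dirichlet functions}, on all transient planar graphs of
bounded degree. Angel, Barlow, Gurel-Gurevich, and Nachmias \cite{ABGN}
described the bounded and the positive harmonic functions on a triangulation
packed in the unit disc $\D$. Hutchcroft \cite{H} then showed that the space
$\HD$ of harmonic Dirichlet functions is the same for the graph as for the
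domain.

The purpose of this paper is to give a simpler proof of Hutchcroft's theorem.
We state the case of the disc first; the general result is
Theorem~\ref{thm:main}. Two functions on the vertex set $V$ are
\textbf{asymptotically equal} if their difference tends to zero along every
sequence of distinct vertices.

\begin{theorem}\label{thm:disc}
Let $T$ be a simple, simply connected planar triangulation of bounded degree,
circle packed in $\D$, and let $z(v)$ be the centre of the disc of $v$.
\begin{enumerate}
\item Each $h\in\HD(T)$ is asymptotically equal to $H\circ z$ for exactly one
$H\in\HD(\D)$.
\item For each $H\in\HD(\D)$, exactly one $h\in\HD(T)$ is asymptotically equal
to $H\circ z$.
\end{enumerate}
The resulting bijection $\HD(T)\to\HD(\D)$ is linear and bounded, with bounded
inverse.
\end{theorem}

In \cite[Theorem 1.1]{H}, items 1 and 2 are asserted for bounded $h$ and
bounded $H$ respectively, and the isomorphism is the continuous extension of
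the correspondence so obtained. That extension is unique because bounded
functions are dense in $\HD(T)$ \cite[Theorem 3.73]{Soardi}, so
Theorem~\ref{thm:disc} contains the original statement.

\subsection{Dirichlet spaces}

Let $G=(V,E)$ be a \textbf{network}: a connected, locally finite graph with
conductances $c:E\to(0,\infty)$. A function $h$ on $V$ is \textbf{harmonic} if
$\sum_{u\sim v}c(uv)(h(u)-h(v))=0$ for all $v$. Let $D$ be a domain in the
Riemann sphere. For $\phi:V\to\R$ and $\Phi\in W^{1,2}_{\mathrm{loc}}(D)$ put
\[
\cE(\phi)=\sum_{uv\in E}c(uv)\bigl(\phi(u)-\phi(v)\bigr)^2,\qquad
\cE_S(\Phi)=\int_S|\nabla\Phi|^2,\qquad \cE(\Phi)=\cE_D(\Phi).
\]
The functions of finite \textbf{energy} $\cE$ form Hilbert spaces $\bD(G)$ and
$\bD(D)$, with squared norms
\[
\|\phi\|^2=\phi(o)^2+\cE(\phi)\qquad\text{and}\qquad
\|\Phi\|^2=\int_O\Phi^2+\cE(\Phi).
\]
Here $o$ is a vertex and $O$ is a non-empty open set with compact closure in
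$D\cap\C$. Changing $o$ or $O$, or applying a M\"obius transformation, gives an
equivalent norm.

Let $X$ be $G$ or $D$. We write $\HD(X)$ for the closed subspace of harmonic
functions in $\bD(X)$, and $\bD_0(X)$ for the closure of the compactly
supported elements of $\bD(X)$. Recall that $X$ is \textbf{transient}, for
random walk or Brownian motion, if and only if $1\notin\bD_0(X)$. In that case
we have the classical \textbf{Royden decomposition}
\begin{equation}\label{eq:royden}
\bD(X)=\bD_0(X)\oplus\HD(X);
\end{equation}
see \cite[Theorems 3.63 and 3.69]{Soardi} and \cite{Royden}. We denote the
projection onto the second summand by $\phi\mapsto\phi_{\HD}$. As both summands
are closed, it induces an isomorphism of Banach spaces
$\bD(X)/\bD_0(X)\to\HD(X)$.

\subsection{Maps and their double circle packings}\label{sec:maps}

We follow the conventions of \cite{H}. Let $M$ be a planar map, properly
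embedded in a domain of the sphere, with vertex set $V$ and face set $F$. We
write $f\perp v$ when the face $f$ and the vertex $v$ are incident. The map is
\textbf{polyhedral} if it is simple and $3$-connected, and has \textbf{bounded
codegrees} if its faces have boundedly many sides. A \textbf{weighted} map is
one equipped with conductances. It has \textbf{bounded local geometry} if its
degrees, its conductances and their reciprocals are all bounded.

A \textbf{double circle packing} $(P,P^\dagger)$ of $M$ consists of a circle
packing $P$ of $M$ and a circle packing $P^\dagger$ of the dual map, such that
$P(v)$ meets $P^\dagger(f)$ precisely when $f\perp v$, and the two circles then
cross at right angles. It is \textbf{in} $D$ if the union of all the discs is
$D$.

Suppose that $D\subseteq\C$, and write $\zeta(v),\zeta(f)$ for the centres of
the discs and $r(v),r(f)$ for their radii. The packing gives the usual
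straight-line drawing of $M$: the segments $[\zeta(u),\zeta(v)]$, $u\sim v$,
divide $D$ into a locally finite family of closed convex polygons $Q_f$,
$f\in F$. The disc $P^\dagger(f)$ is inscribed in $Q_f$, and touches the side
$[\zeta(u),\zeta(v)]$ at the point where $P(u)$ touches $P(v)$.

\subsection{The isomorphism}

The following is the main theorem of \cite{H}, where $z(v)$ is the centre of
$P(v)$. We allow any point of $P(v)$, which makes the statement M\"obius
invariant.

\begin{theorem}[The isomorphism]\label{thm:main}
Let $(P,P^\dagger)$ be a double circle packing, in a domain
$D\subseteq\C\cup\{\infty\}$, of a transient weighted polyhedral planar map $M$
that has bounded local geometry and bounded codegrees. Choose a point
$z(v)\in P(v)$ for each $v\in V$.
\begin{enumerate}
\item For each $h\in\HD(M)$, exactly one $H=:\Cont[h]$ in $\HD(D)$ satisfies
$h-H\circ z\in\bD_0(M)$.
\item For each $H\in\HD(D)$, exactly one $h=:\Disc[H]$ in $\HD(M)$ satisfies
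$h-H\circ z\in\bD_0(M)$.
\end{enumerate}
The maps $\Cont$ and $\Disc$ are mutually inverse bounded linear operators.
\end{theorem}

The proof also yields the explicit formulas of \cite{H} for the two operators;
see \eqref{eq:formulas}.

For a domain $D\subsetneq\C$ let $d(w)$ be the distance from $w$ to
$\partial D$, and let $B(w,t)$ be the open disc with centre $w$ and radius $t$.
The \textbf{capacity} of an open set $U\subseteq D$ is
\[
\capac(U)=\inf\{\cE(\Phi):\Phi\in\bD_0(D),\ \Phi\geq1\text{ a.e.\ on }U\},
\]
and $D$ is \textbf{uniformly transient} if
$\inf_{w\in D}\capac(B(w,\eps d(w)))>0$ for every $\eps\in(0,1)$. The next
result is proved in \cite{H} for bounded functions.

\begin{theorem}\label{thm:asymp}
In the setting of Theorem~\ref{thm:main}, suppose that $D\subsetneq\C$ is
uniformly transient, and let $h\in\HD(M)$ and $H\in\HD(D)$. Then $H=\Cont[h]$
if and only if $h$ and $H\circ z$ are asymptotically equal.
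\end{theorem}

\subsection{Related work and comparison of proofs}

We use Hutchcroft's two operators, the piecewise affine extension $\sA$ and the
local average $\sR$, whose energy bounds go back to \cite{GNS}. In \cite{H} the
boundedness of $\sR$ is proved by estimating the density of a point on a random
segment and applying the Sausage Lemma of \cite{ABGN}. The other main step
there is to show that $\sR\Phi\in\bD_0(M)$ forces $\Phi\in\bD_0(D)$. For this,
$\bD_0$ is characterised by capacities, using the convergence theorem of
Ancona, Lyons, and Peres \cite{ALP}, and the capacities of discrete and
continuous level sets are compared. We replace both steps by the identity
\begin{equation}\label{eq:series}
\Phi-\sA\sR\Phi=\sum_{v\in V}\theta_v\cdot\bigl(\Phi-\sR\Phi(v)\bigr),
\qquad \theta_v=\sA\mathbf 1_{\{v\}}.
\end{equation}
The terms have compact support, and the series converges in $\bD(D)$ by the
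Poincar\'e inequality. This shows at once that $\sR$ is bounded and that
$\sA\sR$ is the identity modulo $\bD_0(D)$. No capacities or probability enter
the proof of Theorem~\ref{thm:main}. For Theorem~\ref{thm:asymp}, the maximum
principle takes the place of the discrete elliptic Harnack inequality of
\cite{ABGN}, on which the argument in \cite{H} depends.

A second proof of Theorem~\ref{thm:main} is sketched in \cite{H}. It builds a
piecewise flat surface, maps it quasiconformally to $D$, and requires a
strengthened form, for that singular surface, of the rough isometry theorems of
Soardi \cite{Soardi93}, Holopainen and Soardi \cite{HoSo}, and Lee \cite{Lee}.
Hattori and Kasue \cite{HK} and Puls \cite{Puls} obtain bijections between
spaces of harmonic functions on roughly isometric spaces through Royden
compactifications. We use none of these results. Lam \cite{Lam} has recently
built on Hutchcroft's theorem to study infinite circle patterns.

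The tools we combine are all classical. Local averages and partitions of unity
were used to compare graphs with manifolds by Kanai \cite{Kanai} and in
\cite{HoSo}, and working modulo $\bD_0$ is the usual point of view in reduced
$L^2$-cohomology. Estimating an expression like \eqref{eq:series} term by term
is standard in finite element analysis; see Cl\'ement \cite{Clement} and
especially Melenk and Babu\v ska \cite{MB}. Lemma~\ref{lem:CL} is the
Courant--Lebesgue argument \cite{Courant}, versions of which have been applied
to discrete harmonic functions before, for instance by Skopenkov \cite{Sk}.

\section{Proof}

Let $M$, $(P,P^\dagger)$, $D$ and $z$ be as in Theorem~\ref{thm:main}. Since
$M$ is infinite and properly embedded in $D$, the domain is not the whole
sphere. After a M\"obius transformation we may therefore assume that
$D\subseteq\C$. The symbols $\preceq$, $\succeq$ and $\asymp$ hide positive
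constants that depend only on the bounds for the degrees, codegrees and
conductances of $M$. We write $|S|$ for the area of $S$, $\avg{\Phi}{S}$ for
the mean of $\Phi$ on $S$, and $\osc_S\Phi=\sup_S\Phi-\inf_S\Phi$.

\subsection{Local estimates}

We quote two results. The first is the \textbf{Poincar\'e inequality}
\cite[(7.45)]{GT}: if $\Omega\subset\C$ is bounded, open and convex,
$J\subseteq\Omega$ has positive area, and $\Phi\in W^{1,2}(\Omega)$, then
\begin{equation}\label{eq:poincare}
\int_\Omega\bigl|\Phi-\avg{\Phi}{J}\bigr|^2
\leq\frac{\pi(\diam\Omega)^4}{|J|}\,\cE_\Omega(\Phi).
\end{equation}
The second is the \textbf{Ring Lemma} of Rodin and Sullivan \cite{RS}, as
extended by Hutchcroft and Nachmias \cite[Theorem 4.1]{HN}: in a double circle
packing of a polyhedral planar map in a domain of $\C$, the ratio $r(v)/r(f)$
for $f\perp v$ is bounded above in terms of the degrees of $v$ and of the faces
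incident to $v$. Applied to $M$ and to its dual, which is also polyhedral, it
gives
\begin{equation}\label{eq:ring}
r(v)\asymp r(f)\qquad\text{whenever }f\perp v.
\end{equation}

Cut each polygon $Q_f$ into triangles by joining $\zeta(f)$ to its corners, and
let $S_v=\bigcup_{f\perp v}Q_f$. The sets $S_v$ are compact and form a locally
finite cover of $D$, with the following properties.
\begin{enumerate}
\item[(G1)] Almost every point lies in at most $\max_f\deg(f)$ of them. In
particular, $\sum_v\cE_{S_v}(\Phi)\preceq\cE(\Phi)$.
\item[(G2)] Every triangle in $S_v$ has sides $\asymp r(v)$ and angles
$\succeq1$.
\item[(G3)] There is a constant $\delta\asymp1$ such that $S_v$ contains
$P^+(v):=B(\zeta(v),(1+\delta)r(v))$ for all $v$.
\end{enumerate}
Property (G1) is clear. By Section~\ref{sec:maps}, the triangle with corners
$\zeta(v),\zeta(u),\zeta(f)$ is congruent to the one with corners
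$-r(v),\,r(u),\,ir(f)$, so \eqref{eq:ring} gives (G2). The squared distance
from $-r(v)$ to a point $sr(u)+i(1-s)r(f)$, $0\leq s\leq 1$, of the opposite
side is
\[
\bigl(r(v)+sr(u)\bigr)^2+(1-s)^2r(f)^2\geq r(v)^2+\tfrac12\min\{r(u),r(f)\}^2 .
\]
Since the triangles with a corner at $\zeta(v)$ surround that point,
\eqref{eq:ring} also gives (G3).

\begin{definition}[The operators $\sA$ and $\sR$]
For $\phi:V\to\R$, let $\sA\phi$ be the continuous function on $D$ that is
affine on each triangle, equals $\phi(v)$ at $\zeta(v)$, and equals the mean of
$\phi$ over the vertices of $f$ at $\zeta(f)$. For $\Phi\in\bD(D)$, let
\[
\sR\Phi(v)=\avg{\Phi}{B_v},\qquad\text{where }
B_v=B(z(v),\delta r(v))\subseteq P^+(v)\subseteq S_v .
\]
\end{definition}

\begin{lemma}\label{lem:A}
For every $\phi:V\to\R$,
\[
\cE(\sA\phi)\asymp\cE(\phi)\qquad\text{and}\qquad
\sum_{v\in V}\sup_{S_v}|\sA\phi-\phi(v)|^2\preceq\cE(\phi).
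\]
\end{lemma}

\begin{proof}
Let $\omega_f$ be the oscillation of $\phi$ on the vertices of $f$, which is
also the oscillation of $\sA\phi$ on $Q_f$. The largest increment of $\phi$
along a side of $f$ lies between $\omega_f/\deg(f)$ and $\omega_f$, so
$\sum_f\omega_f^2\asymp\cE(\phi)$. On a triangle with angles $\succeq1$, the
energy of an affine function is comparable to the square of its oscillation.
Hence $\cE_{Q_f}(\sA\phi)\asymp\omega_f^2$, and summing over $f$ gives the first
claim. The second holds because
$\sup_{S_v}|\sA\phi-\phi(v)|\leq\max_{f\perp v}\omega_f$.
\end{proof}

\begin{lemma}\label{lem:R}
For every $\Phi\in\bD(D)$ and $v\in V$,
\[
\int_{S_v}|\Phi-\sR\Phi(v)|^2\preceq r(v)^2\,\cE_{S_v}(\Phi).
\]
\end{lemma}

\begin{proof}
Let $f\perp v$ and $J=Q_f\cap P^+(v)$. This is a sector of $P^+(v)$ of angle
$\succeq 1$, so each of $J$, $B_v$, $Q_f$ and $P^+(v)$ has area $\asymp r(v)^2$
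and diameter $\asymp r(v)$. By Jensen's inequality,
$|\avg{\Phi}{J}-\avg{\Phi}{B_v}|^2\leq|J|^{-1}\int_J|\Phi-\avg{\Phi}{B_v}|^2$,
and therefore
\[
\int_{Q_f}\bigl|\Phi-\avg{\Phi}{B_v}\bigr|^2
\leq2\int_{Q_f}\bigl|\Phi-\avg{\Phi}{J}\bigr|^2
+\frac{2|Q_f|}{|J|}\int_{P^+(v)}\bigl|\Phi-\avg{\Phi}{B_v}\bigr|^2 .
\]
Since $Q_f$ and $P^+(v)$ are convex subsets of $S_v$, both terms are
$\preceq r(v)^2\cE_{S_v}(\Phi)$ by \eqref{eq:poincare}. Sum over the boundedly
many faces $f\perp v$.
\end{proof}

\subsection{Proof of the isomorphism theorem}

\begin{prop}\label{prop:key}
If $\Phi\in\bD(D)$, then $\Phi-\sA\sR\Phi\in\bD_0(D)$ and
$\cE(\Phi-\sA\sR\Phi)\preceq\cE(\Phi)$.
\end{prop}

\begin{proof}
The function $\theta_v=\sA\mathbf 1_{\{v\}}$ takes values in $[0,1]$, vanishes
outside $S_v$, and satisfies $|\nabla\theta_v|\preceq1/r(v)$ by (G2). We have
$\sA\phi=\sum_v\phi(v)\theta_v$ for every $\phi$, and in particular
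$\sum_v\theta_v=1$. This gives \eqref{eq:series}, that is,
\[
\Phi-\sA\sR\Phi=\sum_{v\in V}\Psi_v,\qquad
\Psi_v=\theta_v\cdot\bigl(\Phi-\sR\Phi(v)\bigr),
\]
where the sum is locally finite. Each $\Psi_v$ is supported in $S_v$, and by
the product rule and Lemma~\ref{lem:R},
\[
\cE(\Psi_v)\preceq\cE_{S_v}(\Phi)+r(v)^{-2}\int_{S_v}|\Phi-\sR\Phi(v)|^2
\preceq\cE_{S_v}(\Phi).
\]
By (G1) and the Cauchy--Schwarz inequality, every $W\subseteq V$ thus satisfies
\begin{equation}\label{eq:tail}
\cE\Bigl(\sum_{v\in W}\Psi_v\Bigr)\preceq\sum_{v\in W}\cE(\Psi_v)
\preceq\sum_{v\in W}\cE_{S_v}(\Phi)\preceq\cE(\Phi).
\end{equation}
Taking $W=V$ gives the energy bound. Now let $V_n$ be finite sets increasing to
$V$, and take $W=V\setminus V_n$. The third expression in \eqref{eq:tail} is
then the tail of a convergent series, and $\sum_{v\in W}\Psi_v$ vanishes on $O$
for large $n$. So the compactly supported functions $\sum_{v\in V_n}\Psi_v$
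converge to $\Phi-\sA\sR\Phi$ in $\bD(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:A} and Proposition~\ref{prop:key} give
\[
\cE(\sA\phi)\preceq\cE(\phi)\qquad\text{and}\qquad
\cE(\sR\Phi)\preceq\cE(\sA\sR\Phi)\preceq\cE(\Phi).
\]
Taking $O=B_o$, we also have $\sup_O|\sA\phi|\preceq\|\phi\|$ by
Lemma~\ref{lem:A}, and $\sR\Phi(o)^2\leq|O|^{-1}\int_O\Phi^2$. Hence
$\sA:\bD(M)\to\bD(D)$ and $\sR:\bD(D)\to\bD(M)$ are bounded. Both preserve
compactness of supports, so both map $\bD_0$ into $\bD_0$, and they induce
bounded operators
\[
\bD(M)/\bD_0(M)\ \rightleftarrows\ \bD(D)/\bD_0(D).
\]
These are inverse to each other. In one direction this is
Proposition~\ref{prop:key}. In the other, let $\phi\in\bD(M)$. Since
$B_v\subseteq S_v$, Lemma~\ref{lem:A} shows that $\phi-\sR\sA\phi\in\ell^2(V)$.
Moreover $\ell^2(V)\subseteq\bD_0(M)$, because
$\|\psi\|^2\preceq\sum_v\psi(v)^2$ and finitely supported functions are dense
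in $\ell^2(V)$.

As $\sR1=1\notin\bD_0(M)$, we have $1\notin\bD_0(D)$, so $D$ is transient. The
Royden decomposition \eqref{eq:royden} now identifies the two quotients with
$\HD(M)$ and $\HD(D)$. By the mean value property, $\sR H=H\circ z$ for
$H\in\HD(D)$, so our mutually inverse bounded operators become
\begin{equation}\label{eq:formulas}
\Cont[h]=(\sA h)_{\HD}\qquad\text{and}\qquad\Disc[H]=(H\circ z)_{\HD}.
\end{equation}
Finally, for $h\in\HD(M)$ and $H\in\HD(D)$,
\[
h-H\circ z\in\bD_0(M)\iff h=\Disc[H]\iff H=\Cont[h],
\]
which proves items 1 and 2.
\end{proof}

\subsection{Asymptotic equality in uniformly transient domains}

It remains to prove Theorems~\ref{thm:asymp} and~\ref{thm:disc}. For $w\in D$
let $U_w=B(w,d(w)/4)$ and $U'_w=B(w,d(w)/2)$.

\begin{lemma}\label{lem:CL}
Let $\Phi$ be harmonic on $D$, or let $\Phi=\sA h$ with $h$ harmonic on $M$.
Then for every $w\in D$,
\[
(\osc_{U_w}\Phi)^2\leq\frac{2\pi}{\log2}\,\cE_{U'_w}(\Phi).
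\]
\end{lemma}

\begin{proof}
Let $C_t=\partial B(w,t)$, where $d(w)/4<t<d(w)/2$. We claim that
$\min_{C_t}\Phi\leq\Phi(x)\leq\max_{C_t}\Phi$ for all $x\in U_w$. For harmonic
$\Phi$ this is the maximum principle.

Suppose that $\Phi=\sA h$. Take a triangle containing $x$, and move in a
straight line from $x$ to a corner at which $\Phi$ is largest. If this corner
is some $\zeta(f)$, continue to a corner of $Q_f$ at which $\Phi$ is largest.
We arrive at a point $\zeta(v)$, and $\Phi$ has not decreased along the way.
The component of $v$ in the subgraph induced by $\{u:h(u)\geq h(v)\}$ is
infinite, by the maximum principle for $h$. So $x$ is joined within
$\{\Phi\geq\Phi(x)\}$ to points outside any given compact subset of $D$, and
hence to $C_t$. This proves the upper bound, and the lower bound follows on
replacing $h$ by $-h$.

By the claim and the Cauchy--Schwarz inequality,
\[
(\osc_{U_w}\Phi)^2\leq\Bigl(\int_{C_t}|\nabla\Phi|\,ds\Bigr)^2
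\leq2\pi t\int_{C_t}|\nabla\Phi|^2\,ds.
\]
Divide by $t$ and integrate over $d(w)/4<t<d(w)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
Write $w\to\partial D$ to mean that $w$ leaves every compact subset of $D$.
Then $U'_w$ eventually misses any given compact $K\subset D$. Indeed, if
$x\in K\cap U'_w$, then $d(w)\geq\frac23d(x)$ and $|w-x|\leq d(x)$, which
confines $w$ to a compact subset of $D$.

Suppose that $H=\Cont[h]$. By \eqref{eq:formulas}, the continuous function
$\Psi=\sA h-H$ lies in $\bD_0(D)$. Both $\sA h$ and $H$ have finite energy, so
Lemma~\ref{lem:CL} shows that $\osc_{U_w}\Psi\to0$ as $w\to\partial D$.

We show next that $m(w)=\inf_{U_w}|\Psi|$ also tends to zero. Let
$\kappa=\inf_w\capac(U_w)>0$. Given $\eta>0$, choose a compactly supported
$\Psi'\in\bD(D)$ with $\cE(\Psi-\Psi')\leq\eta$. If $U_w$ misses the support of
$\Psi'$ and $m(w)>0$, then $\Psi$ has constant sign on $U_w$, so one of the
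functions $\pm(\Psi-\Psi')/m(w)\in\bD_0(D)$ is at least $1$ there. Hence
$m(w)^2\leq\eta/\kappa$, as required.

It follows that $|\Psi(w)|\leq m(w)+\osc_{U_w}\Psi\to0$ as $w\to\partial D$.
Now
\[
h(v)-H(z(v))=\bigl[h(v)-\sA h(z(v))\bigr]+\Psi(z(v)).
\]
Along any sequence of distinct vertices, the first term tends to zero by
Lemma~\ref{lem:A}, and the second does so because $z(v)\to\partial D$. Thus $h$
and $H\circ z$ are asymptotically equal.

Conversely, suppose that $h$ and $H\circ z$ are asymptotically equal. By what
we have just proved, so are $\Disc[H]$ and $H\circ z$. The harmonic function
$h-\Disc[H]$ therefore tends to zero at infinity, and vanishes by the maximum
principle. Hence $H=\Cont[h]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
The triangulation $T$ is polyhedral, and the incircles of the faces of its
straight-line drawing complete its packing to a double circle packing in $\D$.
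It is transient, as is every bounded degree triangulation packed in $\D$
\cite{HS}. By Theorems~\ref{thm:main} and~\ref{thm:asymp}, it suffices to check
that $\D$ is uniformly transient. Given $\eps\in(0,1)$, let
$\rho=\eps/(2+\eps)$. For $w\in\D$ and $|x|<\rho$,
\[
\Bigl|\frac{x+w}{1+\bar wx}-w\Bigr|=\frac{|x|(1-|w|^2)}{|1+\bar wx|}
<\frac{2\rho}{1-\rho}(1-|w|)=\eps d(w).
\]
So $B(w,\eps d(w))$ contains the image of $B(0,\rho)$ under a conformal
automorphism of $\D$, and its capacity is at least
$\capac(B(0,\rho))=2\pi/\log(1/\rho)$.
\end{proof}

\end{document}
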